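\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{The Minimax Rate of Multilook Speckle Imaging\\ under the Deep Image Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
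An $n$-pixel image, generated by a Lipschitz network with $k$ parameters, is observed through $L$ speckled looks that share one $m\times n$ Gaussian matrix. Chen, Hou, Metzler, Maleki and Jalali bounded the mean squared error (MSE) of the maximum likelihood estimator by two terms, one of which does not decay with $L$. We determine the minimax MSE up to constants for every $k$, every $L$ and every level of additive noise, provided that $m$ is at least polylogarithmic in $n$ and that $n$ is not close to $p=m(m+1)/2$. When $n>p$, the error decays like $L^{-(1-k/p)}$ for $k<p$, and no number of looks helps for $k\ge p$. When $n<p$, it decays like $1/L$. We also prove a bound for the maximum likelihood estimator that has no error floor for $k<p$ and has the optimal exponent of $L$ for $n>p$. The main tool is a small-ball inequality, with sharp exponent, for weighted Wishart matrices.
\end{abstract}

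\section{Introduction}

A multilook coherent imaging system records
\begin{equation}\label{eq:model}
y_l=AX_ow_l+z_l,\qquad l=1,\dots,L,
\end{equation}
where $X_o=\diag(x_o)$ holds the unknown image $x_o\in\R^n$. The matrix $A\in\R^{m\times n}$ is known and is common to all looks. The speckle vectors $w_l\sim N(0,I_n)$ and the sensor noises $z_l\sim N(0,\sigma_z^2I_m)$ are independent, and $\sigma_z\ge0$ is known. Given a class $\Cc$ of images, the maximum likelihood estimator (MLE) $\hat x$ minimizes over $x\in\Cc$ the function
\begin{equation}\label{eq:lik}
f=\log\det\Gamma+\frac1L\sum_{l=1}^Ly_l^T\Gamma^{-1}y_l,\qquad \Gamma=\sigma_z^2I_m+A\diag(x)^2A^T.
\end{equation}
If $\sigma_z=0$ and $m>n$, inverses and determinants are taken on the range of $A$. The class is specified by the following assumption.

\begin{itemize}
\item \textbf{Deep image prior (DIP) hypothesis} \cite{UVL}. The set $\Cc$ lies in the range of an untrained network, which is a Lipschitz function of its $k$ parameters.
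\end{itemize}

For Gaussian $A$, $m<n$ and $\sigma_z=0$, Chen et al.\ \cite[Theorem 3.1]{CHMMJ} showed that with high probability
\begin{equation}\label{eq:old}
\frac1n\|\hat x-x_o\|_2^2=O\Big(\frac{\sqrt{k\log n}}{m}+\frac{n\sqrt{k\log n}}{m\sqrt{Lm}}\Big).
\end{equation}
This bound has been improved several times, but two questions have remained open.

\begin{itemize}
\item The looks reveal $x_o$ only through a covariance matrix with $p=m(m+1)/2$ free entries. How close to $p$ can $k$ be before further looks become useless?
\item What is the smallest achievable error, as a function of $m,n,k,L$ and $\sigma_z$?
\end{itemize}

Our contributions are as follows. Theorem \ref{thm:mle} bounds the error of the MLE for all $m,n,k,L$ and $\sigma_z$. Under a mild condition on $m$, the bound tends to zero with $L$ whenever $k<p$. Theorem \ref{thm:minimax} gives the minimax error up to constants, including its logarithmic factor. It shows that the threshold $k<p$ is exact, and that the known rate is only the first regime of a more general formula.

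\section{Related work}

Undersampled recovery under speckle was first analyzed in \cite{ZJM}, for one look. Write $N=m+n+\sigma_z^2$ and
\begin{equation}\label{eq:known}
\varrho=\frac{N^2k\log n}{m^2nL}.
\end{equation}
The journal version \cite{CJMMJ} of \cite{CHMMJ} improves \eqref{eq:old} to $O(\varrho+\sqrt{k\log n}/m)$. Xing, Jana and Maleki \cite{XJM} allow additive noise and bound the expected MSE of the MLE by $O(\varrho+k\log m\log n/m^2)$. They prove a lower bound of order $\varrho$ in a restricted range of parameters. They also show that $O(\varrho)$ is achievable when each look has its own independent matrix, and ask whether independent matrices bring a gain. The complex-valued bounds of \cite{LYCM}, which allow phase errors, again contain a term independent of $L$.

The closest result is due to Chen, Yang, Liu, Jalali and Maleki \cite{CYLJM}. Their preconditioned gradient method attains $O(\varrho)$ with a shared matrix, provided that $L$ is polynomial in $n$ and that either $m\ge Cn$ or $Ck\log n\le m\le cn$. In the undersampled case, then, the floor has been removed only for $k\log n\lesssim m$. Our results cover the whole range of $k$, in which the natural scale is $m^2$, and they show that $\varrho$ is not always the right rate. Unlike \cite{CYLJM}, they say nothing about computation.

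Several ideas come from elsewhere. The $m^2$ scaling is familiar from covariance-based activity detection, and the restricted isometry property that we use is the one Fengler and Jung \cite{FJ} derived from \cite{ALPT}. Exponents of the form $1-k/p$ occur in the H\"older regularity of inverses of generic linear projections \cite{HK,BGS}. Lower bounds for Lipschitz generators were obtained in \cite{LS,KKP} by packing many signals into the range of one generator. We also use posterior sampling as in \cite{JKDP}, a change of measure as in \cite{VH}, and a one-step debiasing correction as in \cite{ZZ}.

\section{Main theoretical results}

Throughout, $A$ has iid $N(0,1)$ entries and is independent of the noises. Neither $\Cc$ nor $x_o$ depends on $A$. Fix $0<x_{\min}<x_{\max}$. Let $\Fc(k,R)$ be the family of nonempty compact sets $\Cc\subset[x_{\min},x_{\max}]^n$ that lie in the range of a map $g:[-1,1]^k\to\R^n$ with Lipschitz constant $R\sqrt{n/k}$. The setting of \cite{CHMMJ} corresponds to $R=\sqrt{k/n}$, and that of \cite{CJMMJ} to $R=x_{\max}$. Put
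\[
p=\frac{m(m+1)}2,\qquad \eta^2=\frac{N^2}{nL},\qquad \lambda=\log\Big(e+\frac n{m^2}\Big).
\]
Positive constants $c,C,C_0,\dots$ depend only on $x_{\min}$, $x_{\max}$ and, where it appears, $\xi$.

\begin{theorem}\label{thm:mle}
Let $\Cc\in\Fc(k,R)$ and $x_o\in\Cc$. Define
\[
H=k\log\Big(e+\frac{2(m+n)^2R}{\eta}\Big),\qquad \varepsilon^2=\eta^2\big(e^{2H/p}-1\big),\qquad \kappa=1+\lambda\min\Big\{\frac Hp,1\Big\}.
\]
With probability at least $1-C(e^{-cm}+e^{-H})$, the MLE satisfies
\[
\frac1n\|\hat x-x_o\|_2^2\le C\Big(\varepsilon^2+\frac mn\Big),
\qquad\text{and, if } m\ge C_0\log^2(en),\qquad
\frac1n\|\hat x-x_o\|_2^2\le C\kappa^2\varepsilon^2 .
\]
\end{theorem}

To state the optimal rate, let $\nu=pR^2/(k\eta^2)$ and $h=k\log(1+\nu)$, and define
\[
\Psi_+=\min\Big\{1,\ R^2,\ \eta^2\Big[\Big(1+\frac{pR^2}{k\eta^2}\Big)^{k/p}-1\Big]\Big\},\qquad
\Psi_-=\min\Big\{1,\ \frac{\eta^2\min\{h,n\}}p\Big\}.
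\]
The last entry of $\Psi_+$ equals $\eta^2(e^{h/p}-1)$.

\begin{theorem}\label{thm:minimax}
Fix $\xi\in(0,1)$ and suppose that $m\ge C_0\log^{14}(en)$. Let $\Psi=\Psi_+$ if $n\ge(1+\xi)p$, and $\Psi=\Psi_-$ if $n\le(1-\xi)p$. The following hold for all $k,L\ge1$, $R>0$ and $\sigma_z\ge0$.
\begin{enumerate}
\item[(a)] For every $\Cc\in\Fc(k,R)$ there is an estimator whose MSE is at most $C\Psi$ with probability at least $0.9$, for each $x_o\in\Cc$.
\item[(b)] There is $\Cc\in\Fc(k,R)$ such that every estimator has MSE at least $c\Psi$ with probability at least $1/2$, for some $x_o\in\Cc$.
\end{enumerate}
If $|n-p|<\xi p$, then (a) holds with $\Psi_+$ and (b) holds with $\Psi_-$. These two have the same order when $h\le p$.
\end{theorem}

\begin{remark}
Suppose that $m,L,R\le n^b$ for a constant $b$, that $m\ge C_0\log^2(en)$, and that $k\log n\le m^2/\lambda$. Then Theorem \ref{thm:mle} gives MSE $O(\varrho)$. This removes the second term from the bounds of \cite{CJMMJ,XJM}, for the MLE itself and at every aspect ratio. In the setting of \eqref{eq:old} the bound is $O(nk\log n/(m^2L))$. The upper bounds use $\Cc$ only through its covering numbers and its diameter, so they also apply to the classes of \cite{XJM,CYLJM}, with $R$ polynomial in $n$.
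\end{remark}

\begin{remark}
For $n\ge(1+\xi)p$ there are three regimes. Apart from the cap at $1$, the minimax MSE is of order
\[
\frac{N^2k\log(1+\nu)}{m^2nL}\ \ (h\le p),\qquad
R^{2k/p}\Big(\frac{N^2}{nL}\Big)^{1-k/p}\ \ (k<p<h),\qquad
R^2\ \ (k\ge p).
\]
So the error tends to zero as $L\to\infty$ exactly when $k<p$. Since $\kappa\le1+\lambda$, Theorem \ref{thm:mle} shows that the MLE attains the exponent $1-k/p$. The MLE is optimal up to constants when $H\le\min\{n,p/\lambda\}$ and $\nu$ exceeds a fixed positive power of $m+n$, because then $H=O(h)$.
\end{remark}

\begin{remark}
Independent matrices can be polynomially better than a shared one, which answers the question of \cite{XJM}. Take $\sigma_z=0$, $R=1$, $n=m^2$, $k=\lfloor p/2\rfloor$ and $L=n^2$. With a shared matrix the minimax MSE is of order $n^{-1/2}$. With independent matrices it is $O(\varrho)=O(n^{-1}\log n)$ by \cite{XJM}.
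\end{remark}

\begin{remark}
The minimax rate remains undetermined when $n/p\to1$ and $h\gg p$, and when $m$ is below the stated power of $\log n$. We do not show that the MLE is optimal up to constants in every regime; Theorem \ref{thm:minimax}(a) uses other estimators. As in \cite{CHMMJ}, the model is real-valued and the upper bounds hold in probability.
\end{remark}

\noindent\textit{Proof sketch.} The argument has three parts.
\begin{enumerate}
\item The data determine $A\diag(x_o)^2A^T$ up to a small error. For a fixed vector $d$ that is spread over many coordinates, $A\diag(d)A^T$ has a bounded density in all $p$ dimensions. A union bound over $e^H$ candidates therefore costs only the factor $e^{H/p}$. Vectors dominated by a few coordinates cost an extra factor of at most $\kappa$. This gives Theorem \ref{thm:mle}.
\item That extra factor matters only if many candidates lie near the true image. Few regions can be so crowded, so half of the rows of $A$ suffice to locate the right one. The other half then estimate each coordinate separately. This gives Theorem \ref{thm:minimax}(a).
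\item For the lower bound, the generator produces many parallel $k$-dimensional patches at random positions. The unknown position within a patch uses up $k$ of the $p$ dimensions, and the remaining $p-k$ cannot identify the patch.
\end{enumerate}

\section{Proofs of the main results}

\subsection{Preliminaries}

For $v\in\R^j$ write $|v|=\|v\|_2/\sqrt j$. The map $g$ is $R$-Lipschitz when this norm is used on both sides. For matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product. Let $\|d\|_\head$ be the Euclidean norm of the $\min\{4m,n\}$ entries of $d\in\R^n$ that are largest in modulus, and $\|d\|_\tail$ that of the other entries. Note that $\|\cdot\|_\head$ is a norm.

We work with the intensities $u=x^2$, taken entrywise. They lie in $\mathcal B=[x_{\min}^2,x_{\max}^2]^n$, and $|u-u'|\asymp|x-x'|$. Let $u_o=x_o^2$ and $\Uc=\{x^2:x\in\Cc\}$. The cube $[-1,1]^k$ lies in the unit ball of $|\cdot|$. Hence, for every $\delta>0$,
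\begin{equation}\label{eq:cover}
\Uc\text{ splits into at most }(1+2R/\delta)^k\text{ cells of $|\cdot|$-diameter at most }C\delta.
\end{equation}

Let $a_1,\dots,a_n$ be the columns of $A$, and set
\[
\Ac d=\sum_jd_ja_ja_j^T,\qquad \Gamma_u=\sigma_z^2I+\Ac u,\qquad \Gamma_o=\Gamma_{u_o},\qquad S=\frac1L\sum_ly_ly_l^T.
\]
Let $\Pi_0$ be the orthogonal projection onto traceless symmetric matrices, and $\Ac_0=\Pi_0\Ac$. Below, $\Pi$ is either the identity or (for $m\ge2$) $\Pi_0$. Its range has dimension $p'\in\{p,p-1\}$, and we write $\Phi=\Pi\Ac$. For symmetric $M$, the variance of $\langle M,\Ac d\rangle$ is $2\|M\|^2\|d\|_2^2$. Therefore
\begin{equation}\label{eq:moment}
\E\|\Ac_0d\|^2=2(p-1)\|d\|_2^2,\qquad \E\|\Ac d\|^2=2p\|d\|_2^2+m\Big(\sum_jd_j\Big)^2.
\end{equation}

\begin{lemma}[Known facts]\label{lem:facts}\leavevmode
\begin{enumerate}
\item[(a)] \cite{V} If $i\le j$, the singular values of an $i\times j$ standard Gaussian matrix lie within $\sqrt i+t$ of $\sqrt j$ with probability at least $1-2e^{-t^2/2}$.
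\item[(b)] (Hanson--Wright \cite{V}.) For independent standard Gaussian vectors $g_j$ and symmetric $M$, with probability at least $1-2e^{-t}$,
\[
\Big|\sum_jd_j(g_j^TMg_j-\tr M)\Big|\le C\big(\|d\|_2\|M\|\sqrt t+\|d\|_\infty\|M\|_\op\,t\big).
\]
\item[(c)] A Euclidean ball of radius $t$ in $\R^j$ has volume at most $(2\pi et^2/j)^{j/2}\le e^{\pi t^2}$. Consequently $[-\frac12,\frac12]^j$ contains at least $(5t)^{-j}$ points that are $t$-separated in $|\cdot|$.
\item[(d)] \cite[Theorem 8]{CW} If $F\ge0$ is a nonzero polynomial of degree at most $4$ in a standard Gaussian vector, then $\Prob(F\le t\,\E F)\le Ct^{1/4}$. Hence $\E(F/\E F)^{-1/8}\le C$.
\item[(e)] \cite[Theorem 3.3]{ALPT} Let $X_1,\dots,X_{n'}\in\R^D$ be independent and centered, with $\|\langle X_j,v\rangle\|_{\psi_1}\le\psi$ for all unit vectors $v$. Let $1\le s\le\min\{n',D\}$ and $\Lambda=\log(en'D^{1/2}s^{-3/2})$. Outside an event of probability at most
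\[
Ce^{-c\sqrt s\Lambda}+2\,\Prob\Big(\max_j\big|\|X_j\|_2^2/D-1\big|\ge\tfrac14\Big),
\]
every $s$-sparse unit vector $d$ satisfies
$\big|\|\sum_jd_jX_j\|_2^2/D-1\big|\le C(\psi+2)^2\Lambda\sqrt{s/D}+\frac14$.
\end{enumerate}
\end{lemma}

The next three lemmas are proved in Section \ref{sec:aux}. The first controls the noise. Define
\[
Z=\Gamma_o^{-1/2}S\Gamma_o^{-1/2}-I,\qquad B_u=\Gamma_o^{1/2}\Gamma_u^{-1}\Gamma_o^{1/2}-I,
\]
and regard $f$ in \eqref{eq:lik} as a function of $u$.

\begin{lemma}\label{lem:noise}
Let $u,u'\in\mathcal B$.
\begin{enumerate}
\item[(a)] We have $\|B_u\|_\op\le C$ and $f(u)-f(u_o)=\Delta(u)+\langle Z,B_u\rangle$, where $\Delta(u)\asymp\|B_u\|^2$. Given $A$, the Kullback--Leibler divergence between the laws of the data under $u_o$ and $u$ is $L\Delta(u)/2$. Moreover,
\[
\|B_u-B_{u'}\|\asymp\|\Gamma_o^{-1/2}\Ac(u-u')\Gamma_o^{-1/2}\|.
\]
\item[(b)] The event $\Ec=\{\|A\|_\op^2\le C(m+n),\ \|Z\|\le Cm/\sqrt L\}$ has probability at least $1-4e^{-m}$. On $\Ec$,
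\[
\frac cN\|\Ac(u-u')\|\le\|B_u-B_{u'}\|\le\frac{C(m+n)}N\|u-u'\|_2 .
\]
\item[(c)] Let $H\ge1$ and $\alpha>0$. Consider at most $e^H$ symmetric matrices $M$ that depend only on $A$ and satisfy $\|M\|_\op\le C$ on $\Ec$. On $\Ec$, outside an event of probability $2e^{-7H}$, all of them satisfy
\[
|\langle Z,M\rangle|\le\alpha\|M\|^2+C_\alpha\min\{H,p\}/L.
\]
\end{enumerate}
\end{lemma}

The second is the small-ball inequality.

\begin{lemma}\label{lem:small}
Let $d\in\R^n\setminus\{0\}$, $\tau=\|d\|_\tail$ and $t>0$.
\begin{enumerate}
\item[(a)] $\Prob(\|\Phi d\|\le mt)\le(Ct/\tau)^{p'}$. This remains true if the $a_j$ are independent Gaussian vectors with arbitrary covariances $\succeq I/2$.
\end{enumerate}
If $m\ge C_0\log^2(en)$, there is an event $\Gc$, determined by $A$ and not depending on $d$, with $\Prob(\Gc)\ge1-Ce^{-cm}$ and the following properties.
\begin{enumerate}
\item[(b)] $\Prob(\Gc,\ \|\Phi d\|\le tm\|d\|_2)\le(C\lambda t)^{p'}$.
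\item[(c)] If $\tau\le\|d\|_2/2$, then $\Prob(\Gc,\ \|\Phi d\|\le m\|d\|_2/10)\le2\exp\big(-cp\|d\|_2/(\lambda\tau)\big)$.
\item[(d)] If $n\le p$, then $\|\Ac_0v\|\le Cm\|v\|_2$ for all $v\in\R^n$ on $\Gc$.
\end{enumerate}
\end{lemma}

The third is its uniform version.

\begin{lemma}\label{lem:finite}
Let $\mathcal D\subset\R^n$ be a deterministic set of at most $e^H$ vectors, and let $\kappa=1+\lambda\min\{H/p,1\}$. With probability at least $1-Ce^{-cm}$, every $d\in\mathcal D$ satisfies
\[
\|d\|_\tail\le Ce^{H/p'}\frac{\|\Phi d\|}m,
\qquad\text{and, if }m\ge C_0\log^2(en),\qquad
\|d\|_2\le C\kappa e^{H/p'}\frac{\|\Phi d\|}m .
\]
\end{lemma}

Whenever a value of $H$ has been fixed, we write
\[
\gamma^2=\eta^2\min\{H,p\}/p,\qquad\text{so that}\qquad N^2\min\{H,p\}/L=np\gamma^2.
\]

\subsection{Proof of Theorem \ref{thm:mle}}

Apply \eqref{eq:cover} with $\delta=\eta/(m+n)^2\le\gamma$, and choose one point in each cell. This gives a deterministic set $\Nc$ of at most $e^H$ points. Let $\hat u=\hat x^2$, and let $\tilde u\in\Nc$ lie in the cell of $\hat u$. On $\Ec$, Lemma \ref{lem:noise}(b) gives
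\[
\|B_{\hat u}-B_{\tilde u}\|\le\frac C{(m+n)\sqrt L},\qquad |\langle Z,B_{\hat u}-B_{\tilde u}\rangle|\le\frac CL.
\]
Since $f(\hat u)\le f(u_o)$, Lemma \ref{lem:noise}(a) yields $c\|B_{\tilde u}\|^2\le|\langle Z,B_{\tilde u}\rangle|+C/L$. Lemma \ref{lem:noise}(c), applied to $\{B_u:u\in\Nc\}$ with a small constant $\alpha$, then gives $\|B_{\tilde u}\|^2\le C\min\{H,p\}/L$. By Lemma \ref{lem:noise}(b) and $B_{u_o}=0$,
\[
\|\Ac(\tilde u-u_o)\|\le Cm\sqrt n\,\gamma.
\]
Now apply Lemma \ref{lem:finite} to $\mathcal D=\Nc-u_o$ with $\Phi=\Ac$, and note that $\gamma^2e^{2H/p}\le C\varepsilon^2$. We obtain $\|\tilde u-u_o\|_\tail^2\le Cn\varepsilon^2$ and, under the condition on $m$, $|\tilde u-u_o|\le C\kappa\varepsilon$. Both claims follow, because $\|\tilde u-u_o\|_\head^2\le4mx_{\max}^4$ and $|\hat u-\tilde u|\le C\delta\le C\varepsilon$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:minimax}}

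We show that $C\Psi_+$ is always achievable, and that $C\eta^2n/p$ is achievable when $n\le(1-\xi)p$. This suffices, since $\Psi_+\le C\min\{1,\eta^2h/p\}$ when $h\le p$. Taking $C_0$ large makes the total probability of all events of probability $Ce^{-cm}$ below less than $0.01$.

\subsubsection{The case $n\le(1-\xi)p$}

Here $\lambda\le2$ and $p-1-n\ge\xi p/2$. Take a $t$-net of the unit sphere of $\R^n$ with at most $(3/t)^n$ points. Suppose that $\Gc$ holds and $\|\Ac_0v\|\le tm$ for some unit vector $v$. By Lemma \ref{lem:small}(d), some point $d$ of the net has $\|\Ac_0d\|\le Ctm$. By Lemma \ref{lem:small}(b), this has probability at most $(3/t)^n(Ct)^{p-1}$, which is at most $e^{-p}$ for a small $t=t(\xi)$. So we may assume that $\|\Ac_0v\|\ge cm\|v\|_2$ for all $v$.

Let $\hat u$ minimize $\|\Pi_0(S-\Gamma_u)\|$ over $u\in\R^n$. Then $\Ac_0(\hat u-u_o)$ is the projection of $S-\Gamma_o$ onto the $n$-dimensional range of $\Ac_0$. Given $A$, its expected squared norm is at most $2n\|\Gamma_o\|_\op^2/L$, and $\|\Gamma_o\|_\op\le CN$ on $\Ec$. Markov's inequality gives
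\[
|\hat u-u_o|^2\le CN^2/(m^2L)\le C\eta^2n/p
\]
with probability at least $0.9$. Finally, clip $\hat u$ to $\mathcal B$ and take square roots.

\subsubsection{A list of candidates}

Any fixed point of $\Cc$ has MSE at most $C\min\{1,R^2\}$. This is at most $C\Psi_+$ if $\nu\le1$, because $\eta^2h/p=R^2\log(1+\nu)/\nu$. The same holds if $k\ge p$, by Bernoulli's inequality. We may thus assume that $\nu>1$ and $k<p$, and we must achieve $C\eta^2(e^{h/p}-1)$.

Apply \eqref{eq:cover} with $\delta=\eta\sqrt{k/p}$. There are at most $(1+2\sqrt\nu)^k\le e^{h/2+k}$ cells.
\begin{itemize}
\item If $h\le p$, let $\Pi=\Pi_0$ and $H=h/2+k$. Then $H\le2h$.
\item If $h>p$, let $\Pi$ be the identity and $H=h/2+k+\log n$. Then $H\le h/2+2p$. Split each cell further into $n$ parts, on each of which $\sum_iu_i$ varies by at most $C\delta$.
\end{itemize}
Choose one point from each nonempty cell or part. This gives a set $\Nc$ of at most $e^H$ points. Let $u^*\in\Nc$ represent $u_o$. Since $\delta\le\gamma$, \eqref{eq:moment} and Markov's inequality give
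\begin{equation}\label{eq:star}
|u^*-u_o|\le C\gamma,\qquad \|\Phi(u^*-u_o)\|^2\le Cnp\gamma^2
\end{equation}
with probability at least $0.99$. Put $r=K\gamma e^{H/p'}$, where $K$ is a large constant. In both cases $r^2\le CK^2\eta^2(e^{h/p}-1)$. It therefore suffices to find $\hat u\in\Nc$ with $|\hat u-u_o|\le4r$.

Let $F(u)=\|\Pi(S-\Gamma_u)\|^2$. Then
\[
F(u)-F(u_o)=\|\Phi(u-u_o)\|^2-2N^2\langle Z,M_u\rangle,\qquad M_u=N^{-2}\Gamma_o^{1/2}\Phi(u-u_o)\Gamma_o^{1/2}.
\]
On $\Ec$ we have $\|M_u\|_\op\le C$ and $\|M_u\|\le C\|\Phi(u-u_o)\|/N$. By Lemma \ref{lem:noise}(c), with probability at least $0.99$,
\begin{equation}\label{eq:ls}
\big|F(u)-F(u_o)-\|\Phi(u-u_o)\|^2\big|\le\tfrac12\|\Phi(u-u_o)\|^2+Cnp\gamma^2\qquad\text{for all }u\in\Nc.
\end{equation}
Define the list
\[
\Kc=\{u\in\Nc:F(u)\le\min\nolimits_\Nc F+C_1np\gamma^2\}.
\]
For a suitable constant $C_1$, \eqref{eq:star} and \eqref{eq:ls} show that $u^*\in\Kc$ and that $\|\Phi(u-u_o)\|\le Cm\sqrt n\,\gamma$ for all $u\in\Kc$. If $K$ is large enough, Lemma \ref{lem:finite} gives
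\begin{equation}\label{eq:list}
\|u-u_o\|_\tail\le r\sqrt n,\qquad |u-u_o|\le\kappa r/2\le\lambda r\qquad\text{for all }u\in\Kc.
\end{equation}

Call $v\in\Uc$ \emph{heavy} if more than $e^H\lambda^{-p'}$ points of $\Nc$ lie within $|\cdot|$-distance $\lambda r$ of $v$. This property is deterministic. In each of the following two situations, \emph{every} $u\in\Kc$ satisfies $|u-u_o|\le r$.
\begin{itemize}
\item Suppose that $H\lambda\le p$. Then $\kappa\le2$, and the claim follows from \eqref{eq:list}.
\item Suppose that $u_o$ is not heavy. Apply Lemma \ref{lem:small}(b) with $t=ce^{-H/p'}$ to the vectors $d=u-u_o$ with $u\in\Nc$ and $0<|d|\le\lambda r$. The union bound is $e^H\lambda^{-p'}(C\lambda t)^{p'}\le e^{-p'}$. So on $\Gc$, outside an event of this probability, all these vectors satisfy $\|d\|_2\le Ce^{H/p'}\|\Phi d\|/m$. By \eqref{eq:list} they include all nonzero vectors in $\Kc-u_o$, and the claim follows for large $K$.
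\end{itemize}

\subsubsection{Choosing from the list}

Let $\Nc_1$ be a maximal set of heavy points whose mutual distances exceed $2\lambda r$. The balls of radius $\lambda r$ about these points are disjoint, so $\#\Nc_1\le\min\{e^H,\lambda^p\}$. Split the rows of $A$ into the first $m_1=\lceil m/2\rceil$ and the remaining $m_2$. Each part gives a model of the form \eqref{eq:model}, whose quantities we mark by $(1)$ and $(2)$. The estimator is computed in three steps.
\begin{enumerate}
\item Let $\check u$ minimize $\|\Pi_0(S^{(1)}-\Gamma^{(1)}_u)\|$ over $u\in\Nc_1$. If $\Nc_1$ is empty, let $\check u$ be any fixed point of $\Uc$.
\item With $\phi_i=\Pi_0\big(a_i^{(2)}a_i^{(2)T}\big)$, set
$\tilde u_i=\check u_i+\langle\phi_i,S^{(2)}-\Gamma^{(2)}_{\check u}\rangle/\|\phi_i\|^2$ for $1\le i\le n$.
\item Let $\hat u$ minimize $\|u-\tilde u\|_\head$ over $u\in\Kc$.
\end{enumerate}
Since $\hat u\in\Kc$, it remains to treat the case in which $u_o$ is heavy and $H\lambda>p$. In that case $\eta\le\sqrt\lambda\,r$.

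Some $v\in\Nc_1$ has $|v-u_o|\le2\lambda r$. By \eqref{eq:moment}, $\|\Ac_0^{(1)}(v-u_o)\|\le Cm\sqrt n\,\lambda r$ with probability at least $0.99$. Inequality \eqref{eq:ls}, applied to the first model and to $\Nc_1$, gives the same bound for $\check u$, with a larger constant. The traceless symmetric $m_1\times m_1$ matrices have dimension at least $p/4$. Hence Lemma \ref{lem:finite}, applied to the first model, gives
\[
|\check u-u_o|\le C\lambda\cdot(\lambda^p)^{4/p}\cdot\lambda r=C\lambda^6r.
\]

Put $d=u_o-\check u$. Then
\[
\|\phi_i\|^2(\tilde u_i-u_{o,i})=\sum_{j\ne i}d_j\,a_j^{(2)T}\phi_i\,a_j^{(2)}+\langle\phi_i,S^{(2)}-\Gamma_o^{(2)}\rangle .
\]
The vector $d$ is independent of the last $m_2$ rows of $A$, and $\tr\phi_i=0$. Apply Lemma \ref{lem:facts}(b) with $t=\log(1000n)$ to the first term, given $d$ and $a_i^{(2)}$, and to the second term, given $A$. With probability at least $0.99$, for all $i$, the right side is at most $C\|\phi_i\|(\|d\|_2+N/\sqrt L)\log(en)$ in absolute value. Also $\min_i\|\phi_i\|\ge cm$ with probability $1-Ce^{-cm}$. Since $N/\sqrt L=\eta\sqrt n$ and $\lambda\le2\log(en)$,
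\[
\|\tilde u-u_o\|_\head\le2\sqrt m\,\|\tilde u-u_o\|_\infty\le\frac{C\lambda^6\log(en)}{\sqrt m}\,r\sqrt n\le r\sqrt n .
\]
The last step uses $m\ge C_0\log^{14}(en)$, with $C_0$ chosen after $K$.

By \eqref{eq:star}, $\|u^*-\tilde u\|_\head\le2r\sqrt n$. As $u^*\in\Kc$, the definition of $\hat u$ gives $\|\hat u-u_o\|_\head\le3r\sqrt n$. Together with \eqref{eq:list}, this shows that $|\hat u-u_o|^2\le10r^2$. The exceptional events have total probability less than $0.1$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:minimax}}

We prove the lower bound $c\Psi_-$ for all $n$, and the lower bound $c\Psi_+$ for $n\ge(1+\xi)p$. Let $\bar u$ be the center of $\mathcal B$.

\begin{lemma}\label{lem:realize}
There is $c_1\in(0,1]$ with the following property. Let $0<r\le c_1$ and $1\le Q\le(c_1R/r)^k$. Let $\psi_1,\dots,\psi_Q:[-1,1]^k\to[-1,1]^n$ be $1$-Lipschitz for $|\cdot|$. Then
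\[
\big\{(\bar u+r\psi_j(\theta))^{1/2}:\ j\le Q,\ \theta\in[-1,1]^k\big\}\in\Fc(k,R).
\]
\end{lemma}

\begin{proof}
Take $c_1=\min\{1,x_{\min}/10,(x_{\max}^2-x_{\min}^2)/2\}$ and $a=r/(2x_{\min}R)$. Then $Q\le(20a)^{-k}$, and in particular $a\le1/20$. By Lemma \ref{lem:facts}(c) there are $4a$-separated points $\theta_1,\dots,\theta_Q\in[-\frac12,\frac12]^k$. The cubes $\theta_j+a[-1,1]^k$ lie in $[-1,1]^k$ and have mutual distances at least $2a$. Define $g(\theta_j+a\theta)=(\bar u+r\psi_j(\theta))^{1/2}$. The square root is $1/(2x_{\min})$-Lipschitz on $\mathcal B$, so $g$ is $R$-Lipschitz on the union of the cubes. Kirszbraun's theorem extends it to $[-1,1]^k$.
\end{proof}

\subsubsection{The bound $\Psi_-$}

Let $r^2=c_2\Psi_-$ and $Q=\lfloor\min\{e^{10n},(c_1R/r)^k\}\rfloor$. We have
\[
R^2/r^2\ge c_2^{-1}\nu/\log(1+\nu)\ge c_2^{-1}\max\{1,\sqrt\nu\}.
\]
For small $c_2$ it follows that $\log(c_1R/r)\ge10+\frac14\log(1+\nu)$, and so $\log Q\ge\max\{9,\min\{h,n\}/4\}$. By Lemma \ref{lem:facts}(c), there are $(e^{-10}/5)$-separated points $v_1,\dots,v_Q\in[-1,1]^n$. Let $\chi$ be a diagonal matrix of independent random signs, and put $u_j=\bar u+r\chi v_j$. For each $\chi$, these points define a class in $\Fc(k,R)$, by Lemma \ref{lem:realize}.

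Let $G=A^T\Gamma_{\bar u}^{-1}A$. We claim that $\E G_{ii}^2\le Cm^2/N^2$. We always have $G_{ii}\le C$, which proves the claim if $m\ge N/6$. If $\sigma_z^2\ge N/6$, use $G_{ii}\le\|a_i\|_2^2/\sigma_z^2$. In the remaining case $n\ge2N/3\ge4m$. Then Lemma \ref{lem:facts}(a) gives $G_{ii}\le C\|a_i\|_2^2/n$ outside an event of probability $2e^{-n/32}$, and the claim follows again.

Let $J$ be uniform on $\{1,\dots,Q\}$, and let $Y$ be the data generated by $u_J$. The matrices $\Gamma_u$, $u\in\mathcal B$, are comparable up to constants. By Lemma \ref{lem:noise}(a), the divergence between the laws under $u_j$ and $\bar u$ is therefore at most $CLr^2\sum_{i,i'}(\chi v_j)_i(\chi v_j)_{i'}G_{ii'}^2$. Averaging over $\chi$ removes the terms with $i\ne i'$. Thus
\[
I(J;Y\mid A,\chi)\le CLr^2nm^2/N^2\le Cc_2\min\{h,n\}\le0.1\log Q.
\]
By Fano's inequality, there is a value of $\chi$ for which every guess of $J$ is wrong with probability at least $0.8$. An estimate with MSE less than $cr^2$ identifies $J$. This proves the bound.

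\subsubsection{The bound $\Psi_+$ for $n\ge(1+\xi)p$}

\paragraph{Reductions.} If $k>p$, averaging $p$ disjoint groups of $\lfloor k/p\rfloor$ parameters shows that $\Fc(p,R/\sqrt2)\subset\Fc(k,R)$. The value of $\Psi_+$ for the smaller family is $\min\{1,R^2/2\}$. So we may assume that $k\le p$. We may also assume that $h>p$, since otherwise $\Psi_+\le C\Psi_-$. Then $\nu>1$ and $(1+\nu)^{k/p}\le3(R/\eta)^{2k/p}$. Put
\[
r=c_3\min\{1,\eta(R/\eta)^{k/p}\},\qquad Q=\lfloor(c_1R/r)^k\rfloor,
\]
where $c_3\le c_1$ is a small constant. Then $\Psi_+\le3r^2/c_3^2$. If $r<\eta$, we have $\Psi_+\le C\min\{1,\eta^2\}\le C\Psi_-$. So assume that $r\ge\eta$. From $r^p\le c_3^p\eta^{p-k}R^k$ we get
\begin{equation}\label{eq:Q}
Q\ge\tfrac12(c_1/c_3)^p(r/\eta)^{p-k}.
\end{equation}

\paragraph{The class.} Let $q=\lceil(1+\xi)p\rceil\le\min\{n,2p\}$ and $b=\lfloor n/q\rfloor$. Let $W\in\{0,\pm1\}^{n\times q}$ have columns with disjoint supports of size $b$, each with sum $0$ or $1$. For $\vartheta\in[-1,1]^q$ put $u(\vartheta)=\bar u+rW\vartheta$. Then $|u(\vartheta)-u(\vartheta')|\asymp r|\vartheta-\vartheta'|$.

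Draw codewords $v_1,\dots,v_Q$ independently and uniformly from $[-1,1]^{q-k}$. By Lemma \ref{lem:realize}, the intensities $u(\theta,v_j)$, with $\theta\in[-1,1]^k$ and $j\le Q$, define a class in $\Fc(k,R)$. Let the true parameter be $\vartheta=(\theta,v_J)$, with $\theta$ and $J$ uniform and independent. Its marginal law is the uniform law $\mu$ on $[-1,1]^q$.

Given $A$, let $\rho_{\vartheta'}$ be the density of the data $Y$ under $\vartheta'$. Let $\rho_j$ be the average of $\rho_{(\theta',v_j)}$ over $\theta'$, and let $\bar\rho$ be the average of $\rho_{\vartheta'}$ over $\mu$. All densities are evaluated at $Y$. The law of $Y$ depends on $\vartheta$ only through $T\vartheta$, where
\[
T=\frac{r\sqrt L}N\,\Ac W
\]
maps $\R^q$ to the $p$-dimensional space of symmetric matrices. Fix $\beta=0.01$.

\paragraph{The true patch is not much more likely than the average.} Since $n\ge p$ and $m$ is large, Lemma \ref{lem:facts}(a) gives $cNI\preceq\Gamma_u\preceq CNI$ on $\mathcal B$ with probability $1-Ce^{-cm}$. By Lemma \ref{lem:noise}(a,b), with probability at least $1-\beta$, all $\vartheta'$ satisfy
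\begin{equation}\label{eq:sandwich}
e^{-Cp-C\|T(\vartheta'-\vartheta)\|^2}\le\rho_{\vartheta'}/\rho_\vartheta\le e^{Cp-c\|T(\vartheta'-\vartheta)\|^2}.
\end{equation}

By \eqref{eq:moment}, $\E\|T\vartheta\|^2\le pr^2/\eta^2$. So with probability at least $1-\beta$, $T\vartheta$ lies in the ball of radius $10\sqrt p\,r/\eta$. Split this ball into $D\le(Cr/\eta)^p$ cells of diameter at most $\sqrt p$. Given $A$, the probability that $T\vartheta$ falls in a cell whose preimage has $\mu$-measure less than $\beta/D$ is at most $\beta$. Outside these events, \eqref{eq:sandwich} gives
\begin{equation}\label{eq:den}
\bar\rho/\rho_\vartheta\ge(c\eta/r)^p.
\end{equation}

Let $T_1,\dots,T_k$ be the first $k$ columns of $T$. They are independent, because they involve disjoint sets of columns of $A$. Let $D_j$ be the distance from $T_j$ to the span of $T_1,\dots,T_{j-1}$. Given these earlier columns, $D_j^2$ is a polynomial of degree at most $4$ in Gaussian variables. Its conditional mean is at least
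\[
(p-j+1)\,\frac{2br^2L}{N^2}\ge\frac{p-j+1}{q}\cdot\frac{r^2}{\eta^2}.
\]
Also $\prod_{j\le k}(p-j+1)\ge(p/e)^k$. Applying Lemma \ref{lem:facts}(d) successively gives $\E\prod_j(D_j\eta/r)^{-1/4}\le C^k$. Hence $\prod_jD_j\ge(cr/\eta)^k$ with probability at least $1-\beta$. Integrating the upper bound in \eqref{eq:sandwich} over $\theta'\in\R^k$ then gives
\[
\rho_J/\rho_\vartheta\le C^p\prod_jD_j^{-1}\le C^p(\eta/r)^k.
\]
Combine this with \eqref{eq:den} and \eqref{eq:Q}, and choose $c_3$ small. With probability at least $1-4\beta$,
\begin{equation}\label{eq:ratio}
\rho_J/\bar\rho\le C^p(r/\eta)^{p-k}\le\beta^2Q.
\end{equation}

\paragraph{Under the prior $\mu$, the parameter cannot be located.} Let $\vartheta''$ be drawn from the posterior for the prior $\mu$, given $(A,Y)$. It is conditionally independent of $\vartheta$ given $(A,T\vartheta)$. Fix $A$ and a $p$-dimensional subspace that contains $(\ker T)^\perp$. The projection of the cube onto this subspace lies in a ball of radius $\sqrt q$. On each fiber, the points within $|\cdot|$-distance $\epsilon$ of $\vartheta''$ lie in a $(q-p)$-dimensional ball of radius $\epsilon\sqrt q$. By Fubini's theorem and Lemma \ref{lem:facts}(c),
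\begin{equation}\label{eq:cont}
\Prob(|\vartheta''-\vartheta|\le\epsilon)\le e^{2\pi q}\epsilon^{q-p}\le\beta^2
\end{equation}
for a constant $\epsilon=\epsilon(\xi)>0$, because $q-p\ge\xi q/2$.

\paragraph{Conclusion.} Draw $(J',\theta')$ from the posterior given $A$, $Y$ and the codewords, and put $\vartheta'=(\theta',v_{J'})$. Given $A$ and the codewords, $Y$ has density $Q^{-1}\sum_j\rho_j$. Hence the event $\Omega=\{\sum_j\rho_j\ge\beta Q\bar\rho\}$ has probability at least $1-\beta$. By \eqref{eq:ratio}, $\Prob(\Omega,\ J'=J)\le5\beta$.

Given $J$, the other codewords are independent of $(A,\vartheta,Y)$. Bound the normalizing factor of the posterior from below by $\beta Q\bar\rho$, and average over these codewords. By \eqref{eq:cont},
\[
\Prob(\Omega,\ J'\ne J,\ |\vartheta'-\vartheta|\le\epsilon)\le\E\,\frac1{\beta\bar\rho}\int_{|\zeta-\vartheta|\le\epsilon}\rho_\zeta\,d\mu(\zeta)=\frac1\beta\,\Prob(|\vartheta''-\vartheta|\le\epsilon)\le\beta.
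\]
Therefore $\Prob(|\vartheta'-\vartheta|\le\epsilon)\le7\beta<1/4$. Fix codewords for which this probability is less than $1/4$. They determine a class $\Cc$ and a prior on it, neither of which depends on $A$.

Suppose that some estimator were within $c\epsilon r$ of the true image with probability at least $1/2$ under this prior. The parameters $\vartheta$ and $\vartheta'$ are conditionally iid given $(A,Y)$. By Jensen's inequality, the estimator would be within $c\epsilon r$ of both images with probability at least $1/4$. For small $c$ this forces $|\vartheta'-\vartheta|\le\epsilon$, a contradiction. \qed

\subsection{Proofs of auxiliary lemmas}\label{sec:aux}

\subsubsection{Proof of Lemma \ref{lem:noise}}

(a) The matrices $\Gamma_u$, $u\in\mathcal B$, are comparable within the factor $x_{\max}^2/x_{\min}^2$. So the eigenvalues of $I+B_u$ lie in a fixed compact subset of $(0,\infty)$. Substitution in \eqref{eq:lik} gives the decomposition with $\Delta(u)=\tr B_u-\log\det(I+B_u)\asymp\|B_u\|^2$. Taking expectations gives the divergence. The last claim follows from
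\[
B_u-B_{u'}=(I+B_u)\,\Gamma_o^{-1/2}\Ac(u'-u)\Gamma_o^{-1/2}\,(I+B_{u'}).
\]

(b) Given $A$, we have $Z+I=L^{-1}\sum_lg_lg_l^T$, where the $g_l$ are standard Gaussian of dimension at most $m$. Use Lemma \ref{lem:facts}(a) with $t=\sqrt{2m}$, which also bounds $\|A\|_\op$. If $L\ge m$, it gives $\|Z\|_\op\le C\sqrt{m/L}$. If $L<m$, then $Z+I$ has rank at most $L$ and operator norm at most $Cm/L$. In both cases $\|Z\|\le Cm/\sqrt L$. The two inequalities follow from (a), since on $\Ec$ we have $\|\Gamma_o\|_\op\le CN$ and
\[
\|\Gamma_o^{-1/2}A\|_\op^2\le\frac{\|A\|_\op^2}{x_{\min}^2\|A\|_\op^2+\sigma_z^2}\le\frac{C(m+n)}N.
\]

(c) If $H\le p$, Lemma \ref{lem:facts}(b) with $t=8H$ and a union bound give $|\langle Z,M\rangle|\le C(\|M\|\sqrt{H/L}+H/L)$. If $H>p$, then $|\langle Z,M\rangle|\le C\|M\|\sqrt{p/L}$ on $\Ec$. Now use the inequality of arithmetic and geometric means. \qed

\subsubsection{Proof of Lemma \ref{lem:small}}

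\paragraph{Part (a).} Assume that $\tau>0$, and let $V$ be the range of $\Pi$. Write $a_j=b_j+g_j/\sqrt2$, with $g_j$ standard Gaussian and independent of $b_j$. For scalars $t,b$ and $g\sim N(0,1)$ we have $|\E e^{it(b+g/\sqrt2)^2}|\le(1+t^2)^{-1/4}$. Conditioning on the $b_j$ and diagonalizing $\Theta\in V$, we obtain
\[
|\E e^{i\langle\Theta,\Phi d\rangle}|\le\prod_j\det(I+d_j^2\Theta^2)^{-1/4}.
\]
Put $\alpha^2=\tau^2/(4m)$. We claim that $\prod_j(1+d_j^2x)\ge(1+\alpha^2x)^{4m}$ for $x\ge0$. This is clear if $4m$ entries of $d$ have modulus at least $\alpha$. Otherwise every entry of the tail has modulus less than $\alpha$. Concavity then gives $\log(1+d_j^2x)\ge(d_j^2/\alpha^2)\log(1+\alpha^2x)$ for these entries, and summing proves the claim. By Fourier inversion, $\Phi d$ has a density on $V$ that is bounded by
\[
(2\pi\alpha)^{-p'}\mathcal I,\qquad \mathcal I=\int_V\det(I+\Theta^2)^{-m}\,d\Theta,
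\]
provided that $\mathcal I$ is finite.

Weyl's integration formula \cite[Proposition 4.1.1]{AGZ} states that the eigenvalues $\zeta\in\R^m$ of a symmetric matrix under Lebesgue measure have density $\omega_m\prod_{i<j}|\zeta_i-\zeta_j|$, for a constant $\omega_m$. This density is invariant under adding a multiple of $I$. So the same formula holds for traceless matrices, on the hyperplane $\sum_i\zeta_i=0$. Since $|\zeta_i-\zeta_j|^2\le(1+\zeta_i^2)(1+\zeta_j^2)$,
\[
\prod_{i<j}|\zeta_i-\zeta_j|\ \prod_i(1+\zeta_i^2)^{-m}\le\prod_i(1+\zeta_i^2)^{-1}.
\]
Hence $\mathcal I\le\omega_m\sqrt m\,\pi^m$ in both cases. In the traceless case we have dropped one factor and parametrized the hyperplane by the other $m-1$ coordinates.

To bound $\omega_m$, apply the formula to the ball $\|\Theta\|\le\sqrt m$. Its volume is at most $(C/\sqrt m)^p$, by Lemma \ref{lem:facts}(c). It contains all matrices with eigenvalues $\zeta_i\in[\frac{2i-1}{2m},\frac{2i}{2m}]$, $1\le i\le m$. Since $j!/m^j\ge e^{-m}$ for $j\le m$, its volume is at least
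\[
\omega_m(2m)^{-m}\prod_{j=1}^{m-1}\frac{j!}{(2m)^j}\ge\omega_mc^p.
\]
Thus $\mathcal I\le(C/\sqrt m)^{p'}$, and the density of $\Phi d$ is at most $(C/\tau)^{p'}$. A ball of radius $mt$ in $V$ has volume at most $(Ct)^{p'}$. This proves (a).

\paragraph{The event $\Gc$ and part (d).} Add independent columns, if necessary, to reach $n'=\max\{n,m^2\}$ columns. Apply Lemma \ref{lem:facts}(e) with
\[
D=p-1,\qquad X_j=\frac{\sqrt D}m\,\Pi_0(a_ja_j^T),\qquad s=\Big\lfloor\frac{c_0m^2}{\lambda^2}\Big\rfloor.
\]
These vectors are centered, and $\psi\le C$ by Lemma \ref{lem:facts}(b). Also $\|X_j\|^2/D=(1-1/m)\|a_j\|_2^4/m^2$ is within $1/4$ of $1$ for all $j$, with probability at least $1-2n'e^{-cm}$. Finally, $c\lambda\le\Lambda\le C\lambda\log(1/c_0)$. Choose $c_0$ small and then $C_0$ large, so that $8m\le s\le p-1$. With probability at least $1-Ce^{-cm}$,
\[
\tfrac12m^2\|v\|_2^2\le\|\Ac_0v\|^2\le\tfrac32m^2\|v\|_2^2\qquad\text{for all $s$-sparse }v\in\R^n.
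\]
Let $\Gc$ be this event. If $n\le p$, every vector is a sum of at most $C$ disjointly supported $s$-sparse vectors. This proves (d).

\paragraph{Parts (b) and (c).} Part (b) is trivial if $t>1/10$, and it follows from (a) if $\tau>\|d\|_2/2$. So assume that $t\le1/10$ and $\tau\le\|d\|_2/2$. Write $d=d'+d''$, where $d'$ keeps the $s$ largest entries. Then
\[
\|d''\|_2\le\tau,\qquad \|d''\|_\infty\le\frac\tau{\sqrt{s-4m}}\le\tau\sqrt{2/s},\qquad\text{and}\qquad \|\Ac_0d'\|\ge0.6\,m\|d\|_2\ \text{ on }\Gc.
\]
Recall that $\|\Ac_0d\|\le\|\Phi d\|$. So on $\Gc\cap\{\|\Phi d\|\le m\|d\|_2/10\}$,
\begin{equation}\label{eq:cancel}
\Big\langle\frac{\Ac_0d'}{\|\Ac_0d'\|},\Ac_0d''\Big\rangle\le-\frac{m\|d\|_2}2.
\end{equation}
This is impossible if $\tau=0$, so assume that $\tau>0$ and put $\omega=\|d\|_2/\tau\ge2$. Condition on the columns in the support of $d'$. By Lemma \ref{lem:facts}(b), \eqref{eq:cancel} has probability at most
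\[
2\exp\big(-c\min\{m^2\omega^2,m\sqrt s\,\omega\}\big)\le2e^{-cp\omega/\lambda}.
\]
This proves (c).

For (b), take a $\frac12$-net of the unit sphere of traceless symmetric matrices, with at most $5^p$ points. By \eqref{eq:cancel}, some $M$ in the net has $\langle M,\Ac d''\rangle\ge m\|d\|_2/4$. Fix $M$, and let $\beta=\sqrt s/(6\tau)$, so that $\|2\beta d_j''M\|_\op\le1/2$. Since $\tr M=0$ and $-\log(1-x)\le x+x^2$ for $|x|\le1/2$,
\[
\E e^{\beta\langle M,\Ac d''\rangle}=\prod_j\det(I-2\beta d_j''M)^{-1/2}\le e^{2\beta^2\tau^2}\le e^p.
\]
Tilt the law of $A$ by $e^{\beta\langle M,\Ac d''\rangle}$. Under the tilted law the columns are independent Gaussian vectors with covariances $(I-2\beta d_j''M)^{-1}\succeq I/2$. So (a) applies to the tilted law. Changing measure and summing over the net gives
\[
\Prob(\Gc,\ \|\Phi d\|\le tm\|d\|_2)\le5^pe^pe^{-\beta m\|d\|_2/4}(Ct\omega)^{p'}\le\big(Ct\omega e^{-c\omega/\lambda}\big)^{p'}\le(C\lambda t)^{p'}.
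\]
This proves (b). \qed

\subsubsection{Proof of Lemma \ref{lem:finite}}

For the first inequality, apply Lemma \ref{lem:small}(a) with $t=ce^{-H/p'}\|d\|_\tail$. For small $c$, the union bound is at most $e^{-p'}$.

For the second, suppose first that $H\ge p$. Then $\kappa\ge\lambda$, and the same argument with Lemma \ref{lem:small}(b) applies. Now suppose that $H<p$, and let $K\ge2$ be a large constant. Vectors with $\|d\|_\tail\ge\|d\|_2/(K\kappa)$ are covered by the first inequality. By Lemma \ref{lem:small}(c), all other vectors in $\mathcal D$ satisfy $\|\Phi d\|\ge m\|d\|_2/10$ on $\Gc$, outside an event of probability
\[
2e^{H-cKp\kappa/\lambda}=2e^{H-cK(H+p/\lambda)}\le2e^{-m}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{ALPT} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann. Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling. \emph{Constr. Approx.} 34, 2011. Numbering as in arXiv:0904.4723.

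\bibitem{AGZ} G. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{BGS} K. Bara\'nski, Y. Gutman and A. \'Spiewak. Regularity of almost-surely injective projections in Euclidean spaces. arXiv:2301.11918.

\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.

\bibitem{CYLJM} J. Chen, H. Yang, S. Liu, S. Jalali and A. Maleki. Minimax optimal coherent imaging via preconditioned gradient descent. arXiv:2612.14341.

\bibitem{CHMMJ} X. Chen, Z. Hou, C. A. Metzler, A. Maleki and S. Jalali. Bagged deep image prior for recovering images in the presence of speckle noise. \emph{ICML}, 2024. arXiv:2402.15635.

\bibitem{CJMMJ} X. Chen, S. Jana, C. A. Metzler, A. Maleki and S. Jalali. Multilook coherent imaging: theoretical guarantees and algorithms. arXiv:2505.23594.

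\bibitem{FJ} A. Fengler and P. Jung. On the restricted isometry property of centered self Khatri--Rao products. arXiv:1905.09245.

\bibitem{HK} B. Hunt and V. Kaloshin. Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. \emph{Nonlinearity} 12, 1999.

\bibitem{JKDP} A. Jalal, S. Karmalkar, A. Dimakis and E. Price. Instance-optimal compressed sensing via posterior sampling. \emph{ICML}, 2021.

\bibitem{KKP} A. Kamath, S. Karmalkar and E. Price. Lower bounds for compressed sensing with generative models. arXiv:1912.02938.

\bibitem{LYCM} S. Liu, H. Yang, J. Chen and A. Maleki. Fundamental limits of coherent imaging in the presence of atmospheric turbulence. arXiv:2611.06784.

\bibitem{LS} Z. Liu and J. Scarlett. Information-theoretic lower bounds for compressive sensing with generative models. arXiv:1908.10744.

\bibitem{UVL} D. Ulyanov, A. Vedaldi and V. Lempitsky. Deep image prior. \emph{CVPR}, 2018.

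\bibitem{VH} S. Verd\'u and T. S. Han. A general formula for channel capacity. \emph{IEEE Trans. Inform. Theory} 40, 1994.

\bibitem{V} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018; and Introduction to the non-asymptotic analysis of random matrices, arXiv:1011.3027.

\bibitem{XJM} H. Xing, S. Jana and A. Maleki. Minimax analysis of estimation problems in coherent imaging. arXiv:2508.18503.

\bibitem{ZZ} C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76, 2014.

\bibitem{ZJM} W. Zhou, S. Jalali and A. Maleki. Compressed sensing in the presence of speckle noise. arXiv:2108.00329.

\end{thebibliography}

\end{document}
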